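# A short proof of the Eckstein–Miller theorem on causality between measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eckstein and Miller proved that, on a causally simple spacetime, seven notions of causal precedence between probability measures coincide. Their proof uses a smoothing theorem for time functions and Kantorovich duality. We give a short proof that uses neither. The smooth causal functions come from one truncated sum of discontinuous local functions, and the causal coupling is the minimiser of a sum of squares.

## 1. The theorem

A spacetime $(M,g)$ is a smooth, connected, time-oriented Lorentzian manifold of signature $(-,+,\dots,+)$. We write $\ll$ for the chronological relation, $\preceq$ for the reflexive causal relation, and $J^+\subseteq M^2$ for the graph of $\preceq$. We write $p\prec q$ if $p\preceq q$ and $p\ne q$. The spacetime is *causally simple* if $\preceq$ is antisymmetric and $J^+$ is closed.

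A set $F$ is a *future set* if $J^+(F)=F$. A function $f$ is *causal* if $p\preceq q$ implies $f(p)\le f(q)$. We abbreviate $\int f\,d\mu$ to $\mu(f)$.

The main result of [EM], Theorem 8 there, is the following.

**Theorem.** *Let $\mu,\nu$ be Borel probability measures on a causally simple spacetime $M$. The following are equivalent.*

1. *$\mu(f)\le\nu(f)$ for every smooth bounded causal $f$.*
2. *$\mu(f)\le\nu(f)$ for every continuous bounded causal $f$.*
3. *$\mu(F)\le\nu(F)$ for every open future set $F$.*
4. *$\mu(J^+(K))\le\nu(J^+(K))$ for every compact $K$.*
5. *$\mu(F)\le\nu(F)$ for every Borel future set $F$.*
6. *$\mu(\varphi)\le\nu(\psi)$ for all $\varphi,\psi\in C_b(M)$ such that $\varphi(p)\le\psi(q)$ whenever $p\preceq q$.*
7. *Some Borel probability measure $\omega$ on $M^2$ has marginals $\mu,\nu$ and satisfies $\omega(J^+)=1$.*

## 2. Previous proofs and what is new

The theorem contains two difficulties.

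**Constructing smooth causal functions.** Eckstein and Miller quote a smoothing theorem for time functions from Chruściel, Grant and Minguzzi [CGM]. So does Miller's later, shorter proof [Mil]. The smoothing method of [CGM] and [Min] widens the light cones and then convolves. That of Bernard and Suhr [BeS] uses cone enlargements, limit curves and the smoothing of trapping domains.

The most elementary construction I know is due to Bernal and Sánchez [BS1, BS2]. They build a step function around a Cauchy hypersurface as a quotient $h^+/(h^+-h^-)$. Here $h^+$ and $h^-$ come from two successively chosen sums of cut-off local distance functions. They sketch an extension to general time functions by way of Cauchy developments.

**Constructing the coupling.** Eckstein and Miller obtain (6) by proving that a monotone envelope is continuous and then removing a compact-support assumption. They deduce (7) from Kantorovich duality for a lower semicontinuous cost. Miller [Mil] instead quotes Suhr [Su, Theorem 2.5], whose proof passes through a marriage lemma.

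This half of the theorem is also a case of Strassen's theorem [St], classically proved by Hahn–Banach separation. See [KKO] for its form on ordered Polish spaces. A recent derivation from Lorentzian Kantorovich duality is in [BGMV, Theorem 2.26].

**What is new.** The contribution is a simpler proof of the same statement, in which both difficulties are resolved directly.

- Lemma 1 shows that a single truncated sum suffices for the smoothing step, and that its terms need not be continuous. It uses no smooth cut-offs of the terms, second sum, Cauchy development, wider cones, convolution or limit curves.
- Condition (6) follows from (3) by one inclusion of level sets. The envelope argument and the compact-support reduction disappear.
- Lemma 3 obtains the coupling from one first-variation computation. It uses no duality, separation, minimax or matching theorem, and it does not approximate the measures or a cost.

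Several ingredients are borrowed. Local distance functions, the covering by annuli and the truncation of a sum occur in [BS1, BS2]. The function in Lemma 2 is Geroch's volume function [G], restricted to a future set as in [EM]. Lemma 3 is a least-squares counterpart of Strassen's separation argument; Korman, McCann and Seis [KMS] used quadratic penalisation to replace Hahn–Banach in capacity-constrained transport. The routine implications are as in [EM, Mil].

The proof occupies Sections 4 and 5 and assumes only the textbook facts of Section 3. Section 6 recovers the companion theorems of [EM].

## 3. Textbook facts

From measure theory we use the convergence theorems, Fubini's theorem and inner regularity. We also use the weak compactness of the set $\mathcal P(Z)$ of Borel probability measures on a compact metric space $Z$.

From Lorentzian geometry we use two facts, valid in every spacetime [O, Chapters 5 and 14].

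**(A)** The sets $I^\pm(p)$ are open and have $p$ in their closure. If $p\ll q\preceq r$ or $p\preceq q\ll r$, then $p\ll r$. Consequently $J^+(O)=I^+(O)$ is open whenever $O$ is open.

**(B)** Every point has a convex normal neighbourhood $U$, and $v(y,x)=\exp_y^{-1}x$ is smooth on $U^2$. Hence
$$J_U=\{(y,x)\in U^2:\ v(y,x)\text{ is future causal or zero}\}$$
is closed in $U^2$ and contained in $J^+$. For $y,x\in U$ put
$$\sigma_y(x)=\begin{cases}-g(v(y,x),v(y,x))&\text{if }(y,x)\in J_U,\\ 0&\text{otherwise.}\end{cases}$$
The function $\sigma_y$ is continuous, and it is smooth where positive. At such points the Gauss lemma gives $\nabla\sigma_y=-2P$, where $P$ is the future timelike velocity at $x$ of the geodesic $s\mapsto\exp_y(sv(y,x))$. So at such points $d\sigma_y\ge0$ on future causal vectors.

## 4. Three lemmas

Call a closed set $A\subseteq M$ *strict* if $p\in A$ and $p\prec q$ imply $q\in\operatorname{int}A$.

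**Lemma 1.** *In any spacetime, let $A$ be a strict closed set and let $W\supseteq A$ be open. There is a smooth causal function $f$ with $\mathbf 1_A\le f\le\mathbf 1_W$.*

The idea is to add local functions whose jumps all lie in $A$. Truncating the sum makes it constant near $A$, which erases the jumps.

*Proof.* Fix a complete Riemannian distance $\rho$ on $M$. Fix a smooth nondecreasing $\theta:\mathbb R\to[0,1]$ with $\theta=0$ on $(-\infty,\frac13]$ and $\theta=1$ on $[\frac23,\infty)$.

Given $z\in A$, choose a convex neighbourhood $U$ of $z$. Choose an open $\rho$-ball $B_z$ about $z$, of radius at most $1$, with $\overline{B_z}\subseteq U\cap W$. The set $C=\partial B_z\setminus\operatorname{int}A$ is compact, and $\{z\}\times C$ misses $J_U$ because $A$ is strict. Since $J_U$ is closed, $\{y\}\times C$ misses $J_U$ for all $y$ near $z$. Take such a $y$ on a short past-directed timelike geodesic from $z$, so that $\sigma_y(z)>0$. Define
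$$h_z=\theta\big(\sigma_y/\sigma_y(z)\big)\ \text{ on }B_z,\qquad h_z=0\ \text{ outside }B_z.$$

Then $h_z=1$ on an open neighbourhood $V_z$ of $z$. On $M\setminus A$, the function $h_z$ is smooth and $dh_z\ge0$ on future causal vectors. Away from $\partial B_z$ this follows from (B), since $\theta$ vanishes near $0$. A point of $\partial B_z\setminus A$ lies in $C$, so $\sigma_y$, and hence $h_z$, vanishes near it.

Fix $o\in M$. For each integer $n\ge0$, cover the compact set $A\cap\{n\le\rho(o,\cdot)\le n+1\}$ by finitely many $V_z$ with $z$ in that set. The chosen balls $B_z$ form a locally finite family. Summing over the chosen points, put
$$f=\theta\Big(\sum_z h_z\Big).$$
On the open set $\bigcup_zV_z\supseteq A$ we have $f=1$. On the open set $M\setminus A$, the function $f$ is smooth and $df\ge0$ on future causal vectors. These two sets cover $M$, so $f$ is smooth and causal. It takes values in $[0,1]$ and vanishes outside $W$. ∎

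Fix a probability measure $m$ on $M$ with smooth positive density. Every achronal Borel set is $m$-null. This is Fubini's theorem in coordinate boxes whose first coordinate lines are timelike, since each such line meets the set at most once.

**Lemma 2.** *In a causally simple spacetime, every open future set $F$ is the union of an increasing sequence of strict closed sets.*

*Proof.* Put $\tau(p)=m(F\cap I^-(p))$. Since $F$ is an open future set, (A) gives $\{\tau>0\}=F$.

The function $\tau$ is continuous. Indeed, let $p_n\to p$. If $x\in I^-(p)$, then eventually $x\in I^-(p_n)$, because $I^+(x)$ is open. If $x\notin J^-(p)$, then eventually $x\notin I^-(p_n)$, because $J^+(x)$ is closed. The remaining set $J^-(p)\setminus I^-(p)$ is achronal by (A), hence null. Dominated convergence gives $\tau(p_n)\to\tau(p)$.

Now let $p\in F$ and $p\prec q$, so that $I^-(p)\subseteq I^-(q)$. The open set $F\setminus J^-(p)$ contains $q$ by antisymmetry. It therefore meets $I^-(q)$ in a nonempty open set, and this set is disjoint from $I^-(p)$. Hence $\tau(q)>\tau(p)$.

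So the closed sets $\{\tau\ge1/n\}$ are strict, and they increase to $F$. ∎

**Lemma 3.** *If $J^+$ is closed, then (6) implies (7).*

*Proof.* Let $X=M\cup\{\infty\}$ be the one-point compactification, which is metrisable. Let $Z$ be the closure of $J^+$ in $X^2$. Then $Z$ is compact and $Z\cap M^2=J^+$. Regard $\lambda=\mu\otimes\nu$ as a measure on $X^2$.

Choose a dense sequence $(e_k)$ in $C(X)$. List the functions $(p,q)\mapsto e_k(p)$ and $(p,q)\mapsto e_k(q)$ as $u_1,u_2,\dots$, rescaled by positive constants so that $|u_n|\le2^{-n}$. For $\pi\in\mathcal P(Z)$ put
$$E(\pi)=\sum_n\big(\lambda(u_n)-\pi(u_n)\big)^2 .$$
Thus $E(\pi)=0$ exactly when $\pi$ has marginals $\mu,\nu$. The series converges uniformly, so $E$ is weakly continuous and has a minimiser $\omega$. Put
$$u=\sum_n\big(\lambda(u_n)-\omega(u_n)\big)u_n,\qquad c=\omega(u).$$
Then $E(\omega)=\lambda(u)-c$. Each $u_n$ depends on only one variable, so $u(p,q)=\varphi(p)-\psi(q)$ for some $\varphi,\psi\in C(X)$.

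For $z\in Z$ and $s\downarrow0$, expanding the squares gives
$$E\big((1-s)\omega+s\delta_z\big)=E(\omega)-2s\big(u(z)-c\big)+O(s^2).$$
By minimality, $u\le c$ on $Z$. In particular $\varphi(p)\le\psi(q)+c$ whenever $p\preceq q$. Applying (6) to the restrictions of $\varphi$ and $\psi+c$ to $M$, we get
$$E(\omega)=\mu(\varphi)-\nu(\psi)-c\le0 .$$
So $\omega$ has marginals $\mu,\nu$. Neither gives mass to $\infty$, so $\omega$ is concentrated on $Z\cap M^2=J^+$. ∎

## 5. Proof of the theorem

We prove $1\Rightarrow3\Rightarrow6\Rightarrow7\Rightarrow2\Rightarrow1$ and $7\Rightarrow4\Rightarrow5\Rightarrow3$. The implications $2\Rightarrow1$ and $5\Rightarrow3$ are trivial, and $6\Rightarrow7$ is Lemma 3.

**$1\Rightarrow3$.** Let $F$ be an open future set. Lemma 2 gives strict closed sets $A_n\uparrow F$. Lemma 1 gives smooth causal functions $f_n$ with $\mathbf 1_{A_n}\le f_n\le\mathbf 1_F$. Then
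$$\mu(A_n)\le\mu(f_n)\le\nu(f_n)\le\nu(F).$$
Let $n\to\infty$.

**$3\Rightarrow6$.** Adding the same constant to both functions, assume $\varphi,\psi\ge0$. By (A), $F_s=J^+(\{\varphi>s\})$ is an open future set. It satisfies
$$\{\varphi>s\}\subseteq F_s\subseteq\{\psi>s\}.$$
Hence $\mu\{\varphi>s\}\le\nu\{\psi>s\}$. Integrate over $s>0$.

**$7\Rightarrow2$ and $7\Rightarrow4$.** If $f$ is bounded, Borel and causal, then
$$\nu(f)-\mu(f)=\int_{J^+}\big(f(q)-f(p)\big)\,d\omega(p,q)\ge0 .$$
This gives (2). For (4), take $f=\mathbf 1_{J^+(K)}$. The set $J^+(K)$ is closed because $J^+$ is closed and $K$ is compact.

**$4\Rightarrow5$.** For every compact $K\subseteq F$,
$$\mu(K)\le\mu(J^+(K))\le\nu(J^+(K))\le\nu(F).$$
Take the supremum over $K$. ∎

## 6. The companion theorems

Theorems 4, 6, 7 and 10 of [EM] concern other causality conditions. They are not needed above, but they also have short proofs.

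As in [EM], a *time function* is a continuous function that increases strictly along future-directed causal curves. A *Cauchy hypersurface* is a set met exactly once by every inextendible timelike curve.

**Proposition 4** ([EM, Theorem 6]). *If $M$ is stably causal, that is, admits a time function $t$, then (1) and (2) are equivalent.*

*Proof.* Assume (1). Let $f$ be continuous, bounded and causal, and put $\tau=f+\varepsilon\arctan t$ with $\varepsilon>0$. The sets $\{\tau\ge s+1/n\}$ are strict and increase to $\{\tau>s\}$. The argument for $1\Rightarrow3$ therefore gives $\mu\{\tau>s\}\le\nu\{\tau>s\}$ for all $s$. Integrating over $s>\inf\tau$ gives $\mu(\tau)\le\nu(\tau)$. Let $\varepsilon\to0$. The converse is trivial. ∎

**Proposition 5** ([EM, Theorem 7]). *If $M$ is causally continuous, that is, its volume functions are time functions, then (1), (2) and (3) are equivalent.*

*Proof.* By hypothesis, $t(p)=m(I^-(p))$ is a time function. Lemma 2 remains true, with two changes to its proof.

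For continuity, note that $\tau(p)=m(F\cap I^-(p))$ and $t(p)-\tau(p)=m(I^-(p)\setminus F)$ are both lower semicontinuous, by (A) and Fatou's lemma. Their sum is continuous, so $\tau$ is continuous. For strictness, replace $F\setminus J^-(p)$ by $F\cap\{t>t(p)\}$.

Thus $1\Rightarrow3$. The proof of $3\Rightarrow6$ works in every spacetime, and $6\Rightarrow2\Rightarrow1$ is trivial. ∎

**Proposition 6** ([EM, Theorem 10]). *If $M$ is globally hyperbolic, then (1)–(7) are equivalent to*

8. *$\mu(J^+(S))\le\nu(J^+(S))$ for every Cauchy hypersurface $S$.*

*Proof.* We follow the construction in [EM]. As there, we use that $M$ is causally simple and has a time function $T$, onto $\mathbb R$, whose level sets are Cauchy hypersurfaces [G].

For a Cauchy hypersurface $S$, the set $J^+(S)=M\setminus I^-(S)$ is a closed future set. So $5\Rightarrow8$.

Conversely, assume (8). Given a compact $K$, choose $a$ with $K\subseteq\{T>a\}$. For integers $n>a$, consider the closed future set
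$$F_n=J^+(K)\cup\{T\ge n\}.$$
An inextendible timelike curve meets $\{T=a\}$ outside $F_n$ and $\{T=n\}$ inside $F_n$, so it meets $\partial F_n$. Since $I^+(F_n)\subseteq\operatorname{int}F_n$, it does so exactly once, and it lies outside $F_n$ before that point.

Hence $\partial F_n$ is a Cauchy hypersurface. Every point lies on such a curve, so $F_n=J^+(\partial F_n)$. Therefore $\mu(F_n)\le\nu(F_n)$. Since $F_n\downarrow J^+(K)$, condition (4) follows. ∎

**Proposition 7** ([EM, Theorem 4]). *In every spacetime, $J^+$ is $\sigma$-compact.*

*Proof.* Choose convex sets $U_i$ and compact sets $N_i\subseteq U_i$, for $i\in\mathbb N$, such that the interiors of the $N_i$ cover $M$. The relation
$$R_n=\bigcup_{i\le n}\big(J_{U_i}\cap N_i^2\big)\subseteq J^+$$
is compact. Its $k$-fold composition $R_n^{\circ k}$ is also compact, being a projection of the compact set of chains $(p_0,\dots,p_k)$ with all $(p_{j-1},p_j)\in R_n$.

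By the Lebesgue number lemma, a causal curve on $[0,1]$ splits into finitely many arcs, each contained in some $N_i$. The endpoints of a future-directed causal arc in $U_i$ form a pair in $J_{U_i}$ [O, Lemma 14.2]. Hence $J^+=\bigcup_{n,k}R_n^{\circ k}$. ∎
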